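\documentclass[aps,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{The Vacuum Frame: Existence and Obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whether dark energy is constant depends on the metric used to measure it. The {\it Vacuum Frame}, in which it is constant, was introduced with two necessary conditions and constructed for a scalar potential. We require the entire dark energy action, derivative interactions included, to become a cosmological term. For local actions of any order, in the presence of a scalar with timelike gradient, we prove that a conformal transformation achieves this if and only if the trace of the energy-momentum tensor is non-zero and free of derivatives of the conformal mode. Within the Horndeski class, this selects exactly kinetic gravity braiding. With disformal transformations, we construct the frame for every Horndeski and beyond-Horndeski (GLPV) model with non-zero energy density. We also obtain it for conformally invariant models and across a change of sign of the density. Finally, we give a model that satisfies both original conditions and has no Vacuum Frame of any kind.
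\end{abstract}

\maketitle

\section{Introduction}

The component that accelerates the cosmic expansion, Dark Energy (DE), is a constant in the standard cosmological model. Alternatives in which it crosses the phantom divide \cite{phantom} or changes sign \cite{switch} are being actively compared with data. However, an energy density is constant only with respect to a choice of units, that is, of a metric.

Cembranos \cite{VF} pointed out that a conformal transformation can tie the units to the DE itself. He called the result the {\it Vacuum Frame} (VF), to distinguish it from the Jordan Frame (JF) and the Einstein Frame (EF). He stated two necessary conditions: DE must break conformal invariance, and it must not vanish. The construction was carried out for the potential of a scalar-tensor theory, whose kinetic term remains in the action. No general sufficient condition was proved, and we are not aware of a later one.

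Here we impose a stronger requirement. Let $S_{\rm DE}=\int d^4x\sqrt{-g}\,L$ be the part of the action regarded as DE. The scalar $L$ is {\it local}: it is a smooth function of the metric, other bosonic fields and finitely many of their derivatives. A {\it frame} is a local covariant redefinition $g_{\mu\nu}\to\breve g_{\mu\nu}$ that has a local covariant inverse and leaves the other fields unchanged. We call it a VF if
\be
\sqrt{-g}\,L\simeq-\lambda\sqrt{-\breve g}\,,\qquad \lambda\equiv\breve\Lambda^4>0\,,
\label{def}
\ee
where $\simeq$ means equality off shell, up to the divergence of a local covariant current. The energy-momentum tensor of $S_{\rm DE}$ is then $-\lambda\breve g_{\mu\nu}$ identically. A VF exists {\it around} a configuration if this holds for all fields that are close to it, together with finitely many derivatives. No perturbative expansion is involved.

Our results, for configurations containing a scalar with timelike gradient, are the following.
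\begin{itemize}
\item[1.-] We find a necessary and sufficient condition for a conformal VF, valid for Lagrangians and transformations of any order. It extends to a family of disformal frames, and the proof is constructive.
\item[2.-] Every Horndeski \cite{Horndeski} or GLPV \cite{GLPV} action has a VF wherever its energy density is non-zero, even if it is conformally invariant.
\item[3.-] Kinetic gravity braiding (KGB) \cite{KGB} has a VF wherever its density and pressure do not both vanish. The density may therefore change sign.
\item[4.-] KGB is exactly the part of the Horndeski class for which conformal transformations suffice.
\item[5.-] Some actions satisfy both conditions of Ref.~\cite{VF} and have no VF, conformal or not.
\end{itemize}

Several ingredients are known. The cosmological term of a disformal metric \cite{disformal} was shown in Ref.~\cite{Koivisto} to generate particular first-derivative scalar Lagrangians, such as the tachyon. We address the converse problem. Invertible transformations with higher derivatives were built in Refs.~\cite{Domenech,Takahashi,Babichev}. In particular, our conformal maps are of the kind obtained in Ref.~\cite{Babichev} from the Weyl-invariant metric of mimetic gravity \cite{mimetic}. Conditions for a local inverse were studied in Ref.~\cite{inverse}, and Ref.~\cite{Pereira} has recently excluded one for factors $F(R)$. What we add is the determination of which actions can be brought to the form (\ref{def}), and of the transformation that does it.

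We use the signature $(-+++)$ and define $\delta S_{\rm DE}=\frac12\int d^4x\sqrt{-g}\,T^{\mu\nu}\delta g_{\mu\nu}$, with trace $T$. In any frame, $\delta g={\cal D}\,\delta\breve g$, where the linear differential operator ${\cal D}$ has a differential inverse. The field equations of the two frames are therefore equivalent \cite{equiv}. By varying Eq.~(\ref{def}), we find
\be
-\lambda\sqrt{-\breve g}\;\breve g^{\mu\nu}=\big[{\cal D}^\dagger(\sqrt{-g}\;T^{\alpha\beta})\big]^{\mu\nu},
\label{adjoint}
\ee
where ${\cal D}^\dagger$ is the adjoint of ${\cal D}$. Thus no VF exists on an open region where $T^{\mu\nu}$ vanishes identically.

\section{Vacuum Frame: absorbing the kinetic term}
\label{sec:example}

We begin with the elementary case in which $L$ contains no derivatives of the metric. Where $L<0$, Eq.~(\ref{def}) is satisfied by
\be
\breve g_{\mu\nu}=\Omega^2g_{\mu\nu}\,,\qquad \Omega^4=-L/\lambda\,.
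\label{naive}
\ee
This map preserves each ray $e^{2\sigma}g_{\mu\nu}$, along which $d(\sqrt{-g}\,L)/d\sigma=\sqrt{-g}\,T$. It consequently has a smooth local inverse precisely where $T\neq0$.

For example, the scalar sector of the model of Ref.~\cite{VF} is given in the EF by $L=Z-V$, with
\be
Z=-M_{\rm Pl}^2\,g^{\mu\nu}\partial_\mu\varphi\,\partial_\nu\varphi\,,\qquad V=\lambda\,e^{4\beta\varphi^2}.
\ee
Let $\breve Z=Z/\Omega^2$ be the kinetic term computed with $\breve g_{\mu\nu}$. Then Eq.~(\ref{naive}) reads $\lambda\Omega^4+\breve Z\Omega^2-V=0$, whose only positive root is
\be
\Omega^2=\frac{\sqrt{\breve Z^2+4\lambda V}-\breve Z}{2\lambda}\,.
\ee
The metrics with $Z<V$ are thus in one-to-one correspondence with all the metrics $\breve g_{\mu\nu}$. For $Z=0$ we recover the factor $\Omega^2=e^{2\beta\varphi^2}$ of Ref.~\cite{VF}.

This prescription has two limitations. It requires $L<0$, although the sign of $L$ can be changed by a boundary term. In addition, if $L$ contains $\Box\varphi$ or the curvature, recovering $g_{\mu\nu}$ generally requires solving a differential equation. We deal with both in the next section.

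\section{Vacuum Frame: the existence criterion}

From now on, one of the fields is a scalar $\phi$ with timelike gradient $\phi_\mu=\partial_\mu\phi$. It defines a lapse, a unit normal and a spatial metric:
\begin{gather}
N=(-g^{\mu\nu}\phi_\mu\phi_\nu)^{-1/2}\,,\qquad n_\mu=-N\phi_\mu\,,\nonumber\\
h_{\mu\nu}=g_{\mu\nu}+n_\mu n_\nu\,.
\end{gather}
The DE density and mean pressure are $\rho=T^{\mu\nu}n_\mu n_\nu$ and $P=T^{\mu\nu}h_{\mu\nu}/3$. We assume that, for each $\phi$, $L$ is defined for $N$ in an open interval and for all values of its remaining arguments. We parametrize $\phi$ so that this interval contains $N=1$. When a Friedmann-Robertson-Walker (FRW) background is given, we take $\phi$ to be its cosmic time.

For any smooth function $s(\phi)$, we introduce
\be
\hat g_{\mu\nu}=N^{-2s}h_{\mu\nu}-\phi_\mu\phi_\nu\,.
\ee
In coordinates with $t=\phi$, this metric has unit lapse, the same shift as $g_{\mu\nu}$, and spatial part $N^{-2s}h_{ij}$. We can therefore use $N$ and the unit-lapse metric $\hat g_{\mu\nu}$ as independent variables, with $\sqrt{-g}=N^{1+3s}\sqrt{-\hat g}$. We say that a frame is {\it of type} $s$ if
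\be
\breve g_{\mu\nu}=\breve N^2\,\hat g_{\mu\nu}\,,
\label{types}
\ee
where $\breve N>0$ is an arbitrary local scalar. Since $\breve N$ is the lapse of $\breve g_{\mu\nu}$, both $\breve N$ and $\hat g_{\mu\nu}$ are algebraic functions of $\breve g_{\mu\nu}$ and $\phi_\mu$. For $s=1$ we have $\hat g_{\mu\nu}=g_{\mu\nu}/N^2$, so the frames of type $1$ are {\it all} the conformal frames, with $\Omega=\breve N/N$.

At fixed $\hat g_{\mu\nu}$ we have $\delta g_{\mu\nu}=2(s\,h_{\mu\nu}-n_\mu n_\nu)\,\delta N/N$, and hence
\be
\delta S_{\rm DE}=\int d^4x\sqrt{-\hat g}\;N^{3s}\,\Theta\,\delta N\,,\quad
\Theta\equiv3sP-\rho\,.
\label{Theta}
\ee
For $s=1$, $\Theta$ is the trace $T$. We call $\Theta$ {\it algebraic} if it contains no derivatives of $N$ when written in terms of $N$, $\hat g_{\mu\nu}$ and the other fields. Derivatives of everything else are allowed.

\medskip
{\bf Result 1.} {\it No VF of type $s$ exists around a point where $\Theta=0$. One exists around every configuration, on every compact region where $\Theta\neq0$, if and only if $\Theta$ is algebraic. In that case $\lambda>0$ is arbitrary. Moreover, for an FRW background, a single VF covers any time interval with $\Theta\neq0$, and it can be chosen so that $\breve g_{\mu\nu}=g_{\mu\nu}$ on that background.}
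\medskip

We first prove necessity. Let the frame be $\breve N=\Phi[N]$, with inverse $N=\Psi[\breve N]$, where $\hat g_{\mu\nu}$ and the other fields are held fixed. The linearizations are scalar differential operators that satisfy
\be
{\cal D}_\Psi{\cal D}_\Phi={\cal D}_\Phi{\cal D}_\Psi=1\,.
\label{one}
\ee
Suppose that the highest order of ${\cal D}_\Phi$ on the domain of the frame is $k\geq1$. We restrict ourselves to the open set of field values and derivatives where its symbol of order $k$ is non-zero. Let $m\geq0$ be the highest order of ${\cal D}_\Psi$ on this set. Where this order is attained, the symbol of order $k+m$ of ${\cal D}_\Psi{\cal D}_\Phi$ is a product of two non-zero polynomials. This contradicts Eq.~(\ref{one}).

Thus $\Phi$ contains no derivatives of $N$. The same argument applies to $\Psi$, so Eq.~(\ref{one}) gives $\partial_N\Phi\neq0$. The variation of Eq.~(\ref{def}) is then
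\be
N^{3s}\,\Theta=-4\lambda\,\Phi^3\,\partial_N\Phi\,.
\ee
Hence $\Theta$ is non-zero and free of derivatives of $N$ on the domain of the frame. If such domains cover the set $\Theta\neq0$, the partial derivatives of $\Theta$ with respect to $\partial N,\partial^2N,\dots$ vanish on that set, and by continuity on its closure. They also vanish outside the closure, where $\Theta\equiv0$. Therefore $\Theta$ is algebraic.

To prove sufficiency, we take $N_u=1+u(N-1)$, with $0\leq u\leq1$ and $\hat g_{\mu\nu}$ fixed. By Eq.~(\ref{Theta}),
\be
\frac{d}{du}\big(\sqrt{-g}\,L\big)[N_u]\simeq\sqrt{-\hat g}\;N_u^{3s}\,\Theta(N_u)\,(N-1)\,.
\ee
Because $\Theta$ is algebraic, the integral over $u$ is an ordinary integral over the value of the lapse. We are also free to add a divergence that is familiar from the effective theory of DE \cite{EFT}:
\be
-\hat\nabla_\mu\big[f(\phi)\hat\nabla^\mu\phi\big]=f'+f\hat K\,,\qquad \hat K\equiv-\hat\Box\phi\,.
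\ee
Here $f$ is arbitrary, a prime denotes $d/d\phi$, and $\hat K$ is the mean curvature of the slices in the metric $\hat g_{\mu\nu}$. We obtain $\sqrt{-g}\,L\simeq\sqrt{-\hat g}\;U$, where
\be
U=L\big|_{g=\hat g}+\int_1^N\nu^{3s}\,\Theta(\nu)\,d\nu+f'+f\hat K\,.
\label{U}
\ee
Wherever $U<0$, Eq.~(\ref{def}) is solved by
\be
\breve g_{\mu\nu}=\sqrt{-U/\lambda}\;\,\hat g_{\mu\nu}\,.
\label{VF}
\ee
The relation $\lambda\breve N^4=-U$ contains no derivatives of $N$, and $\partial_NU=N^{3s}\Theta\neq0$. The implicit function theorem gives $N$, on the branch through the chosen configuration, as a local function of $\breve N$, $\hat g_{\mu\nu}$ and the other fields. Hence Eq.~(\ref{VF}) has a local covariant inverse.

It remains to make $U$ negative. On a compact region we choose $f=-C\,e^{\kappa\phi}$ with $\kappa>\max|\hat K|$. Then $f'+f\hat K=-C\,e^{\kappa\phi}(\kappa+\hat K)$, and $U<0$ for large enough $C$. On an FRW background with scale factor $a$ and Hubble rate $H$, we have $N=1$, $\hat g_{\mu\nu}=g_{\mu\nu}$ and $\hat K=3H$. In this case we choose
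\be
f(t)=-\frac1{a^3}\int^t a^3\,(L+\lambda)\,dt'\,,
\label{f}
\ee
with $L$ evaluated on the background. It gives $U=-\lambda$, and therefore $\breve g_{\mu\nu}=g_{\mu\nu}$, at all times. This completes the proof.

For a pure potential and $s=1$ we have $\Theta=-4V$, which is algebraic. The two conditions of Ref.~\cite{VF} then merge into $T\neq0$, and they are sufficient. The requirement that $\Theta$ be algebraic only becomes restrictive for derivative interactions.

\section{Jordan Frame: the Horndeski sector}

Consider a Horndeski or GLPV theory with minimally coupled matter, and let the DE be everything in the gravitational action except an Einstein-Hilbert term with constant Planck mass. Up to a divergence, its Lagrangian is \cite{GLPV}
\begin{align}
L={}&A_2+A_3K+A_4{\cal K}_2+B_4{\cal R}\nonumber\\
&+A_5{\cal K}_3+B_5K^{ij}{\cal G}_{ij}\,.
\label{GLPV}
\end{align}
The six coefficients are functions of $(\phi,N)$. The tensor $K_{ij}$ is the extrinsic curvature of the slices, ${\cal R}$ and ${\cal G}_{ij}$ are their Ricci scalar and Einstein tensor, and
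\begin{align}
{\cal K}_2&=K^2-K_{ij}K^{ij}\,,\nonumber\\
{\cal K}_3&=K^3-3KK_{ij}K^{ij}+2K^i_{\,j}K^j_{\,k}K^k_{\,i}\,.
\end{align}
The Horndeski class corresponds to \cite{GLPV}
\be
A_4=-\partial_N(NB_4)\,,\qquad A_5=\tfrac16N\,\partial_NB_5\,.
\label{Horn}
\ee

\medskip
{\bf Result 2.} {\it Every action of the form (\ref{GLPV}) has a VF on any compact region, and along any FRW time interval, where $\rho\neq0$.}
\medskip

Indeed, for $s=0$ the spatial metric is independent of $N$, and $K_{ij}=\hat K_{ij}/N$. Therefore $\sqrt{-g}\,L\simeq\sqrt{-\hat g}\;U$ with
\begin{align}
U={}&N(A_2+B_4{\cal R})+A_3\hat K+B_5\hat K^{ij}{\cal G}_{ij}\nonumber\\
&+\frac{A_4}{N}\,\hat{\cal K}_2+\frac{A_5}{N^2}\,\hat{\cal K}_3+f'+f\hat K\,.
\end{align}
No derivative of $N$ appears, so $\Theta=-\rho=\partial_NU$ is algebraic and Result 1 applies.

This includes conformally invariant actions. For instance, $L=\gamma\,(\phi_\mu\phi^\mu)^2$ with constant $\gamma\neq0$ has $T\equiv0$ but $\rho=3\gamma/N^4$. Its VF is given by
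\be
\lambda\breve N^4=-\gamma N^{-3}-f'-f\hat K\,,
\ee
which can be solved for $N$ explicitly.

On expanding FRW solutions, Result 2 is optimal up to a nowhere dense set of instants. The scalar field equation implies $\dot\rho+3H(\rho+P)=0$. If $\rho$ vanishes on an open interval, so does $P$, and Eq.~(\ref{adjoint}) excludes every VF there. Only the boundary of the set $\rho=0$ is left undecided.

Result 2 holds equally if the action (\ref{GLPV}) is written in the EF. For the model of Sec.~\ref{sec:example}, it applies whenever $\dot\varphi\neq0$, whereas Eq.~(\ref{naive}) applies where $\dot\varphi=0$. The whole scalar sector of that model thus has a VF around every instant of every FRW solution.

\section{Einstein Frame: braiding and changes of sign}

The Horndeski theories in which gravitational waves are luminal on every background consist of a coupling $F(\phi)R$ plus a KGB Lagrangian $G_2+G_3\Box\phi$, where $G_2$ and $G_3$ depend on $\phi$ and $N$ \cite{GW}. In the EF their DE is pure KGB. In the notation of Eq.~(\ref{GLPV}),
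\be
L=A_2+A_3K\,.
\label{KGB}
\ee

\medskip
{\bf Result 3.} {\it For KGB, $\Theta$ is algebraic for every $s(\phi)$. In particular, there is a conformal VF wherever $\rho\neq3P$, and some VF around every point where $(\rho,P)\neq(0,0)$. An FRW history is covered by a single VF of some type $s(\phi)$ if and only if $\rho$ has the same strict sign at all the instants at which $P=0$.}
\medskip

To show this, let $\hat n^\mu=Nn^\mu$ be the unit normal of $\hat g_{\mu\nu}$, so that $\hat n^\mu\phi_\mu=1$ and $\hat\nabla_\mu\hat n^\mu=\hat K$. From $\sqrt{-g}\,K=\partial_\mu(\sqrt{-\hat g}\,N^{3s}\hat n^\mu)$ we find
\be
NK=\hat K+3s'\ln N+\frac{3s}{N}\,\hat n^\mu\partial_\mu N\,.
\ee
The derivative of $N$ enters linearly, and it can be integrated by parts. We define
\be
W(\phi,N)=3s\int_1^N\nu^{3s-1}A_3(\phi,\nu)\,d\nu\,,
\ee
which satisfies
\be
3sN^{3s-1}A_3\,\hat n^\mu\partial_\mu N=\hat\nabla_\mu(W\hat n^\mu)-W\hat K-\partial_\phi W\,.
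\ee
It follows that $\sqrt{-g}\,L\simeq\sqrt{-\hat g}\;U$, with $U={\cal A}+{\cal B}\hat K$ and
\begin{align}
{\cal A}&=N^{3s}\big(NA_2+3s'A_3\ln N\big)-\partial_\phi W+f'\,,\nonumber\\
{\cal B}&=N^{3s}A_3-W+f\,.
\label{AB}
\end{align}
Both are functions of $(\phi,N)$ alone. Therefore $\Theta=N^{-3s}\partial_NU$ is algebraic:
\begin{align}
\Theta={}&(1+3s)A_2+N\partial_NA_2-\frac{3s}{N}\,\partial_\phi A_3\nonumber\\
&+(\hat K+3s'\ln N)\,\partial_NA_3\,.
\end{align}
The two local claims follow from Result 1 with $s=1$ and $s=0$.

For the last claim, we need a smooth $s(t)$ for which $3sP-\rho$ never vanishes. When $P=0$, this quantity equals $-\rho$ for every $s$, so the stated condition is necessary by continuity. Conversely, suppose that $\rho<0$ whenever $P=0$. Each instant then has a neighborhood on which some constant $s$ gives $3sP-\rho>0$. This inequality is affine in $s$, so a partition of unity combines these constants into a smooth function that satisfies it at all times. The case $\rho>0$ follows by reversing the inequality.

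As an application, take a conserved DE in an expanding universe, whose density increases from negative to positive values through a simple zero. If $P=0$, then $\rho=-\dot\rho/(3H)\leq0$, and equality is excluded because the zero is simple. A single VF therefore covers the whole transition. In that frame the DE is a positive constant throughout, and the background metric is unchanged. Near the crossing itself $T=3P\neq0$, so even a conformal VF exists there.

The other Horndeski terms do not share this flexibility.

\medskip
{\bf Result 4.} {\it A Horndeski action has a conformal VF around every point of every configuration where $T\neq0$ if and only if it equals a KGB action up to a boundary term.}
\medskip

By Results 1 and 3, we only have to show that an algebraic $T$ implies the form (\ref{KGB}). Take $s=1$ and a flat FRW configuration with arbitrary lapse and $h_{ij}=N^2\hat a^2\delta_{ij}$. Then
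\be
\sqrt{-g}\,L=N^4\hat a^3\big(A_2+3A_3H+6A_4H^2+6A_5H^3\big)\,,
\ee
where $H=\dot N/N^2+\dot{\hat a}/(N\hat a)$. The coefficient of $\ddot N$ in $N^3T$ is $-12(A_4+3HA_5)$. It must vanish for all $H$, so $A_4=A_5=0$. By Eq.~(\ref{Horn}), $NB_4$ and $B_5$ are then functions of $\phi$ alone.

Up to a spatial divergence, $\partial_t(\sqrt h\,{\cal R})=-2N\sqrt h\,K^{ij}{\cal G}_{ij}$. The two remaining curvature terms therefore combine into $c(\phi)\sqrt h\,{\cal R}$, with $c=NB_4+B_5'/2$. Their contribution to $T$ is
\be
\frac{c\,{\cal R}}{N}=\frac{c}{N^3}\left[\hat{\cal R}-\frac{4\hat D^2N}{N}+\frac{2(\hat DN)^2}{N^2}\right],
\ee
where $\hat D$ is the spatial covariant derivative of $\hat g_{\mu\nu}$. The terms $A_2$ and $A_3$ contribute no derivatives of $N$, by Result 3. Hence $c=0$, which proves the claim.

\section{Dark energy without a Vacuum Frame}

One might expect that a sufficiently general transformation always works. The following obstruction shows otherwise. It applies to frames of any order and tensor structure, and not only to those of the form (\ref{types}).

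\medskip
{\bf Result 5.} {\it Suppose that, on flat FRW configurations with $\phi=t$, $\sqrt{-g}\,L$ reduces to a function $\ell(t,q,\dot q)$ of $q=(N,a)$. If the matrix $Q=\partial^2\ell/\partial\dot q\,\partial\dot q$ is positive or negative definite on one such configuration, there is no VF around it.}
\medskip

The proof adapts an argument of Hilbert, known in control theory as the ruled manifold criterion \cite{Rouchon}. A covariant frame preserves the symmetries of the fields, so $\breve g_{\mu\nu}$ is also flat FRW, with variables $\breve q=(\breve N,\breve a)$. Any other fields are held fixed and only add explicit time dependence. If the frame is a VF, then
\be
\ell(t,q,\dot q)=-\lambda\breve N\breve a^3+\frac{dJ}{dt}\,,
\label{mini}
\ee
where $q$ and $J$ are functions of $t,\breve q,\dots,\breve q^{(m)}$ for some $m\geq0$. This is an identity on an open set of values of $\breve q$ and its derivatives, which we take to be convex.

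Both $\dot q$ and the right-hand side are affine in $\breve q^{(m+1)}$. Let $M=\partial q/\partial\breve q^{(m)}$. Differentiating Eq.~(\ref{mini}) twice with respect to $\breve q^{(m+1)}$ gives $M^{\sf T}QM=0$, so $M=0$. Differentiating once then gives $\partial J/\partial\breve q^{(m)}=0$. Thus neither $q$ nor $J$ depends on $\breve q^{(m)}$. By repeating this step down to $m=0$, we find that $q$ is independent of $\breve q$, which contradicts invertibility.

An example is $L=-V_0+\gamma\,\nabla_\mu\nabla_\nu\phi\,\nabla^\mu\nabla^\nu\phi$, with constants $V_0>0$ and $\gamma\neq0$. It gives
\be
\ell=-V_0Na^3+\gamma\left(\frac{a^3\dot N^2}{N^5}+\frac{3a\,\dot a^2}{N^3}\right),
\ee
so $Q$ is always definite. This action is not conformally invariant, and on any given compact portion of an FRW history it has $\rho>0$ and $T<0$ for small $\gamma$. Nevertheless, it has no VF there. We offer it as a counterexample, and not as a viable model.

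\section{Discussion and Signatures}

A change of frame does not alter classical predictions. In the VF, the dynamics of the DE reappears in the gravitational and matter actions, through the expression of $g_{\mu\nu}$ in terms of $\breve g_{\mu\nu}$. Result 1 shows that this need not be visible in the background metric. With the choice (\ref{f}), the VF coincides on a given cosmological solution with the frame from which it was built, whether that is the JF or the EF. For example, every KGB history with $\rho>0$ and $w=P/\rho<1/3$ has such a conformal VF, whether or not it crosses $w=-1$.

The difference appears in the perturbations. Take KGB with $s=1$, and let $b(t)=A_3+f$ be the background value of ${\cal B}$. On the background, ${\cal A}=A_2+\dot f$ and $P=A_2-\dot A_3$, so the condition $U=-\lambda$ becomes
\be
\dot b+3Hb=-(P+\lambda)\,.
\label{b}
\ee
By linearizing $\lambda\breve N^4=-U$ on slices of constant $\phi$, we obtain the perturbation of $\Omega=\breve N/N$:
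\be
4\lambda\,\delta\Omega=(\rho-3P-4\lambda)\,\delta N-b\,\delta\hat K\,.
\ee
Apart from the integration constant in Eq.~(\ref{b}), the coefficients depend only on $\lambda$ and on the background functions $\rho$, $P$ and $H$. They are the same for all KGB models that share these functions. Both can be made to vanish at all times if and only if $\rho=-P=\lambda$.

The ``only if'' part is general. If any VF agrees with $g_{\mu\nu}$ on a background and also to first order around it, then ${\cal D}=1$ there, and Eq.~(\ref{adjoint}) gives $T_{\mu\nu}=-\lambda g_{\mu\nu}$. A measurement of $w\neq-1$ in the JF would therefore not exclude a VF. It would show that every VF departs from the JF, either on the background or at linear order.

Our analysis is classical, and it does not explain the value of $\breve\Lambda$, which is arbitrary in the construction. Except for Sec.~\ref{sec:example}, it needs a scalar with timelike gradient. We have not decided whether a general frame exists at isolated zeros of $\rho$ when the quartic or quintic terms of Eq.~(\ref{GLPV}) are present, or at isolated points where $\rho$ and $P$ vanish together.

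To summarize, a conformal VF for the complete DE action exists exactly when the trace $T$ is non-zero and algebraic in the conformal mode. Disformal frames extend the construction to the whole Horndeski and GLPV classes. Conformal invariance and a vanishing density do not by themselves prevent a VF, whereas a definite kinetic matrix for the lapse and the scale factor does.

\end{document}
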